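# Adjusted normal approximation for arbitrary functions of independent variables, with sharp dependence on the order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S=L+T$, where $L$ is a normalized sum with Lyapunov ratio $\beta$ and the remainder $T$ has variance $\gamma$. For symmetric statistics of fixed order $k$ in i.i.d. observations, the adjusted normal approximation of Bentkus, Jing and Zhou is now known to have error at most $C_k(\beta+\gamma)$. We remove the assumptions of symmetry, identical distribution and bounded order. The error is at most $C(\beta+\sum_p p^2\gamma_p)$, where $\gamma_p$ is the variance of the order-$p$ part of $T$ and $C$ is absolute. The weight $p^2$ is optimal, and the best constant $C_k$ has exact order $k$. We also construct an adjustment that needs smaller weights, and show that it is optimal among all adjustments linear in $T$.

## 1. Introduction

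### Setting

Let $X=(X_1,\dots,X_n)$ have independent coordinates with values in arbitrary measurable spaces. Let $\xi_i=\ell_i(X_i)$ be centered, and put
$$\sigma_i^2=E\xi_i^2,\qquad \beta_i=E|\xi_i|^3,\qquad \beta=\sum_i\beta_i,\qquad L=\sum_i\xi_i .$$
Assume $\sum_i\sigma_i^2=1$ and $\beta<\infty$. Let $T=T(X)$ be any centered square-integrable statistic, and set $S=L+T$ and $F(x)=P(S\le x)$.

Write $T=\sum_{A\subset\{1,\dots,n\}}T_A$ for the Hoeffding decomposition, and define
$$\gamma_p=\sum_{|A|=p}ET_A^2,\qquad \gamma=\sum_p\gamma_p=\operatorname{Var}T,\qquad \Gamma_1=\sum_p p\gamma_p,\qquad \Gamma_2=\sum_p p^2\gamma_p .$$
We say that $T$ has *order at most $k$* if $\gamma_p=0$ for $p>k$.

Let $Z$ be standard normal, with distribution function $\Phi$ and density $\phi$. Let $H_p=(-1)^p\phi^{(p)}/\phi$ be the Hermite polynomials. Put
$$e_p=\sum_{|A|=p}\prod_{i\in A}\xi_i,\qquad \kappa_p=E\,Te_p,\qquad N(x)=\Phi(x)-\phi(x)\sum_{p=1}^n\kappa_pH_p(x).$$

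Let $\mathcal S_k$ be the class of models in which $n\ge k$, the $X_i$ are i.i.d., the $\ell_i$ coincide, and $T$ is symmetric of order at most $k$. On $\mathcal S_k$ we have $\kappa_p=\binom np E\,\xi_1\cdots\xi_pT$, and $N$ is the adjusted normal approximation $N_k$ of [3, 8].

Throughout, $C$ and $c$ are positive absolute constants that may change from line to line. We write $\|\cdot\|$ for the $L^2$ norm and $\|\cdot\|_\infty$ for the supremum over $x\in\mathbb R$.

### Previous results

Alberink and Bentkus [2] proved a bound $C(\beta+\gamma)$ for $U$-statistics of order two. Bentkus, Jing and Zhou [3, Theorem 1] proved that on $\mathcal S_k$
$$\|F-N\|_\infty\le C_k\big(\beta+\gamma\log^2(3+1/\gamma)\big),$$
and conjectured that the logarithm can be removed. The best result known to us is that of Jing, Liu, Wang and Zhou [8, Theorem 1.1], who proved this conjecture in October 2026:
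$$\|F-N\|_\infty\le C_k(\beta+\gamma)\qquad\text{on }\mathcal S_k. \tag{1}$$
The constant $C_k$ in that theorem is unspecified. The proofs in [3, 8] use characteristic functions, and rely on symmetry, identical distribution and the fixed order.

For the unadjusted distance $\|F-\Phi\|_\infty$, van Zwet [10] treated symmetric statistics of any order using second-order differences. Friedrich [7] and Chen and Shao [6] treated general functions of independent variables, and Alberink [1] treated non-i.i.d. $U$-statistics. The general bound of [6] is of first order in $T$, whereas (1) is quadratic in $T$.

### New results

**Theorem 1.** *For all independent $X_i$ and all $L,T$ as above,*
$$\|F-N\|_\infty\le C\Big(\beta+\sqrt{\beta\,\Gamma_2}+\sqrt{\gamma\,\Gamma_2}\Big)\le 2C\Big(\beta+\sum_p p^2\gamma_p\Big).$$
*In particular, if $T$ has order at most $k$, then*
$$\|F-N\|_\infty\le C\big(\beta+k\sqrt{\beta\gamma}+k\gamma\big)\le 2Ck(\beta+\gamma).\tag{2}$$

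Thus (1) holds with $C_k=O(k)$, and it holds for weighted, incomplete and multisample $U$-statistics as well.

For example, let the $X_i$ be i.i.d., let $g$ be centered with unit variance, and let $\eta$ be a canonical symmetric kernel. Let $S$ be the sum of $g(X_i)+g(X_j)+\eta(X_i,X_j)$ over the edges of any $d$-regular graph on $n$ vertices, divided by $d\sqrt n$. Take $\xi_i=g(X_i)/\sqrt n$. Then $\gamma=\|\eta\|^2/(2d)$ and $|\kappa_2|\le\|\eta\|/(2\sqrt n)$, and the other $\kappa_p$ vanish. Hence
$$\|F-\Phi\|_\infty\le C\Big(\frac{E|g|^3+\|\eta\|}{\sqrt n}+\frac{\|\eta\|^2}{d}\Big).$$
This gives the rate $n^{-1/2}$ once $d\ge\sqrt n$. A bound of the form $\beta+\sqrt\gamma$ would require $d\asymp n$.

At high orders a different adjustment does better. Let
$$f_x(w)=\frac1{\phi(w)}\int_{-\infty}^w\big(1_{\{u\le x\}}-\Phi(x)\big)\phi(u)\,du$$
be the solution of Stein's equation, and define
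$$\widetilde N(x)=\Phi(x)-\sum_A(1+|A|)\,E\,T_Af_x(L),\qquad B=\sum_{j\ge0}2^{3j/4}\Big(\sum_{2^j\le p<2^{j+1}}\gamma_p\Big)^{1/2}.$$

**Theorem 2.** *In the setting of Theorem 1,*
$$\|F-\widetilde N\|_\infty\le C\Big(\beta+\min\big\{\sqrt{\gamma\,\Gamma_2},\,B^2\big\}\Big).$$
*In particular, if $T$ has order at most $k$, the error is at most $C(\beta+k\gamma)$.*

A *linear adjustment* is a rule that approximates $F$ by $\Phi+\mathcal L(T)$, where $T\mapsto\mathcal L(T)$ is linear. The map $\mathcal L$ may depend arbitrarily on $n$, the law of $X$ and the $\ell_i$. Both $N$ and $\widetilde N$ are linear adjustments.

Given weights $0<w_1\le w_2\le\cdots$, call an adjustment *$w$-accurate* if there is a constant $K$ such that its uniform error is at most $K(\beta+\sum_pw_p\gamma_p)$ in every model.

**Theorem 3.** *Let $k\ge2$ and $K_1,K_2>0$.*

*(a) If $\|F-N\|_\infty\le K_1\beta+K_2\gamma$ on $\mathcal S_k$, then*
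$$K_1\ge c,\qquad K_2\ge ck,\qquad K_1K_2\ge ck^2 .$$
*Conversely, these three conditions with a large absolute $C$ in place of $c$ imply the inequality for all models of order at most $k$. In particular, the best constant in (1) satisfies $ck\le C_k\le Ck$.*

*(b) If any linear adjustment has error at most $K_1\beta+K_2\gamma$ on $\mathcal S_k$, then $K_2\ge ck$.*

*(c) $N$ is $w$-accurate if and only if $\inf_p w_p/p^2>0$.*

*(d) A $w$-accurate linear adjustment exists if and only if $\sum_p\sqrt p/w_p<\infty$. In that case $\widetilde N$ is $w$-accurate.*

All the lower bounds use only symmetric statistics of i.i.d. observations.

The proofs do not use the estimates of [3, 8]. We use Stein's method [9] with coordinate resampling (compare [4]) and the concentration-inequality approach (see [5, 6]). The main new steps are the difference-of-squares identity (9), an $L^2$ comparison with symmetric polynomials (Lemma 3), and a trace inequality (Lemma 4).

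## 2. Preliminaries

### Resampling

Let $X'$ be an independent copy of $X$, and let $E'$ denote expectation over $X'$ only. For $Y=Y(X)\in L^2$, let $Y^i$ be $Y$ with $X_i$ replaced by $X_i'$. Put
$$\Delta_iY=Y-Y^i,\qquad E_iY=E'Y^i,\qquad D_iY=Y-E_iY,\qquad \mathcal AY=\sum_iD_iY=\sum_A|A|\,Y_A .$$
Exchanging $X_i$ and $X_i'$ gives
$$E\,Y_1\mathcal AY_2=\tfrac12\sum_iE\,\Delta_iY_1\,\Delta_iY_2.\tag{3}$$
Write $\mathcal E(Y)=\frac12\sum_iE(\Delta_iY)^2=\sum_i\|D_iY\|^2$. Then
$$\mathcal AL=L,\qquad \Gamma_1=\mathcal E(T),\qquad \Gamma_2=\|\mathcal AT\|^2=\sum_{i,l}\|D_lD_iT\|^2 .$$
The last formula expresses $\Gamma_2$ without the Hoeffding decomposition. We also have
$$\widetilde N(x)=\Phi(x)-E(T+\mathcal AT)f_x(L),\qquad \|T+\mathcal AT\|\le2\sqrt{\Gamma_2}.$$

Set
$$\xi_i'=\ell_i(X_i'),\qquad a_i=\Delta_iL=\xi_i-\xi_i',\qquad d_i=\Delta_iT,\qquad m_i=|\xi_i|+|\xi_i'|+\sigma_i .$$
Then $\sum_iEd_i^2=2\Gamma_1$ and $\sum_iEm_i^2\le9$. Since $\sigma_i^3\le\beta_i$, also $\sum_iEm_i^3\le27\beta$.

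### Truncation

Let $[u]_r=\max(-r,\min(u,r))$. Put $b_i=[\xi_i]_\beta-E[\xi_i]_\beta$, and define $b_i'$ in the same way from $\xi_i'$. The inequality $\min(u,\beta)\ge u-u^2/(4\beta)$ gives $E\xi_ib_i\ge\sigma_i^2-\beta_i/(4\beta)$. Thus
$$Eb_i=0,\qquad |b_i|\le2\beta,\qquad \sum_iEb_i^2\le1,\qquad \sum_iE\xi_ib_i\ge\tfrac34.\tag{4}$$
If $|b|\le2\beta$, then $\min(a^2,4\beta|a|)\ge2ab-b^2$. Taking $a=-a_i$ and $b=b_i'$, we obtain, for every value of $X$,
$$\sum_iE'\min(a_i^2,4\beta|a_i|)\ge\tfrac12.\tag{5}$$

### Stein's equation

We use the following standard facts [5, Lemmas 2.2 and 2.3]. The function $f_x$ is bounded and Lipschitz. The version
$$f_x'(w)=wf_x(w)+1_{\{w\le x\}}-\Phi(x)$$
of its derivative satisfies $|f_x'|\le1$. The continuous function $wf_x(w)$ is increasing.

The limits of $wf_x(w)$ at $-\infty$ and $+\infty$ are $\Phi(x)-1$ and $\Phi(x)$. Hence, writing $\chi_y(w)=1_{\{w\le y\}}$,
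$$f_x'(w)=\int\chi_y(w)\,\mu_x(dy)\qquad\text{for all }w,\tag{6}$$
where $\mu_x$ is the point mass at $x$ minus a probability measure. Its total variation is at most 2.

### Concentration

**Lemma 1.** *Let $W_i=E_iS$. For all $y\in\mathbb R$ and $h\ge0$,*
$$P(|S-y|\le h)\le8h+16\beta+4\Gamma_1,\tag{7}$$
$$\sum_iE\,m_i^2\,1_{\{|W_i-y|\le4m_i\}}\le C(\beta+\Gamma_1).\tag{8}$$

*Proof.* Let $g(w)=[w-y]_{h+2\beta}$. Then $\Delta_ig(S)=\theta_i\Delta_iS$, where
$$\theta_i=\int_0^11_{\{|S-u\Delta_iS-y|\le h+2\beta\}}\,du\in[0,1].$$
On the event $\{|S-y|\le h\}$ we have $\theta_i\ge\min(1,2\beta/|\Delta_iS|)$, and therefore
$$\theta_i\big(a_i^2+(\Delta_iS)^2\big)\ge\min(a_i^2,4\beta|a_i|).$$
Also $2a_i\Delta_iS=a_i^2+(\Delta_iS)^2-d_i^2$. By (3) and (5),
$$h+2\beta\ge E\,Lg(S)=\tfrac14\sum_iE\,\theta_i\big(a_i^2+(\Delta_iS)^2-d_i^2\big)\ge\tfrac18P(|S-y|\le h)-\tfrac12\Gamma_1 .$$
This proves (7).

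Next, $W_i+\xi_i=L+E_iT$ and $\mathcal E(E_iT)\le\Gamma_1$. The variable $W_i$ is independent of $(X_i,X_i')$, and $P(|\xi_i|\le2\sigma_i)\ge3/4$. Applying (7) to $L+E_iT$ gives
$$\tfrac34P(|W_i-y|\le h)\le P(|L+E_iT-y|\le h+2\sigma_i)\le C(h+\sigma_i+\beta+\Gamma_1).$$
Conditioning on $m_i$, and using $\sigma_i\le m_i$, we bound the left side of (8) by $C\sum_iEm_i^2(m_i+\beta+\Gamma_1)\le C(\beta+\Gamma_1)$. ∎

## 3. The basic identity

**Lemma 2.** *For every $x$,*
$$\big|F(x)-\Phi(x)+E(T+\mathcal AT)f_x(S)\big|\le C(\beta+\Gamma_1).$$

*Proof.* Write $f=f_x$. Let $U$ be uniform on $[0,1]$ and independent of everything else, and put $S_i^*=S-U\Delta_iS$. Then $\Delta_if(S)$ is the average over $U$ of $(a_i+d_i)f'(S_i^*)$.

Apply (3) to $f(S)$ and the reflected statistic $L-T$. Since $\Delta_i(L-T)=a_i-d_i$, the mixed terms cancel:
$$E(L-\mathcal AT)f(S)=\tfrac12\sum_iE\,(a_i^2-d_i^2)f'(S_i^*).\tag{9}$$
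Now $F(x)-\Phi(x)=Ef'(S)-ESf(S)$ and $S=(L-\mathcal AT)+(T+\mathcal AT)$. So the quantity to be bounded equals
$$Ef'(S)-\tfrac12\sum_iE\,a_i^2f'(S_i^*)+\tfrac12\sum_iE\,d_i^2f'(S_i^*).$$
The last term is at most $\Gamma_1$ in absolute value. Since $W_i$ is independent of $a_i$ and $\frac12Ea_i^2=\sigma_i^2$, the first two terms together equal
$$\sum_i\sigma_i^2E\big(f'(S)-f'(W_i)\big)-\tfrac12\sum_iE\,a_i^2\big(f'(S_i^*)-f'(W_i)\big).$$
By (6), it suffices to bound this with $f'$ replaced by $\chi_y$, uniformly in $y$.

Put $\delta_i=T-E_iT$ and $\delta_i'=T^i-E_iT$. Then $S=W_i+\xi_i+\delta_i$ and $S^i=W_i+\xi_i'+\delta_i'$. If $\max(|\delta_i|,|\delta_i'|)\le m_i$, then $S$, $S^i$ and $S_i^*$ all lie within $2m_i$ of $W_i$. Otherwise $m_i^2\le\delta_i^2+\delta_i'^2$. Hence both $\sigma_i^2|\chi_y(S)-\chi_y(W_i)|$ and $a_i^2|\chi_y(S_i^*)-\chi_y(W_i)|$ are at most
$$\delta_i^2+\delta_i'^2+m_i^2\,1_{\{|W_i-y|\le2m_i\}} .$$
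Take expectations and sum over $i$, using $\sum_iE(\delta_i^2+\delta_i'^2)=2\Gamma_1$ and (8). ∎

Lemma 2 gives
$$|F(x)-\widetilde N(x)|\le C(\beta+\Gamma_1)+\big|E(T+\mathcal AT)\big(f_x(S)-f_x(L)\big)\big|.\tag{10}$$
We have $|f_x(S)-f_x(L)|\le|T|$ and $\Gamma_1\le\sqrt{\gamma\Gamma_2}$. The Cauchy–Schwarz inequality now yields the first bound of Theorem 2:
$$\|F-\widetilde N\|_\infty\le C\big(\beta+\sqrt{\gamma\Gamma_2}\big).\tag{11}$$

## 4. Proof of Theorem 1

For a function $g$ of polynomial growth, define the random variables
$$\Lambda g=\sum_{p=0}^nE\big[g(Z)H_p(Z)\big]\,e_p,\qquad Rg=g(L)-\Lambda g,$$
where $e_0=1$. The $e_p$ are orthogonal and $Ee_p^2\le1/p!$. By Bessel's inequality, $\|\Lambda g\|\le\|g(Z)\|$. Also, $R$ annihilates affine functions.

**Lemma 3.** $\ \sup_x\|Rf_x\|^2\le C\beta$.

*Proof.* By (6),
$$f_x(w)=f_x(0)+\int\big(\min(w,y)-\min(0,y)\big)\mu_x(dy).$$
Since $2\min(w,y)=w+y-|w-y|$, it suffices to prove $\|Rg_y\|^2\le C\beta$ for $g_y(w)=|w-y|$, uniformly in $y$. The inequality $|g_y(w)-g_y(0)|\le|w|$ gives $\|Rg_y\|\le2$. We may therefore assume $\beta\le1$.

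Put $\tau=\beta^{-1/3}\ge1$. From $\pi|w|=\int_{\mathbb R}(1-\cos tw)t^{-2}dt$ we get
$$\pi|w|=\frac2\tau-\zeta(w)+\int_{-\tau}^{\tau}\frac{1-\cos tw}{t^2}\,dt,\qquad \zeta(w)=\int_{|t|>\tau}\frac{\cos tw}{t^2}\,dt.\tag{12}$$

*High frequencies.* Clearly $|\zeta|\le2/\tau$, and integration by parts gives $|\zeta(w)|\le4/(\tau^2|w|)$. Hence
$$\zeta(w)^2\le C\tau^{-2}(1+\tau^2w^2)^{-1}.$$
By (7) with $T=0$, and because $\beta\le1/\tau$, the variable $L$ falls in any interval of length $1/\tau$ with probability at most $C/\tau$. The same is true of $Z$. Summing over such intervals,
$$\|R\zeta(\cdot-y)\|^2\le2E\zeta(L-y)^2+2E\zeta(Z-y)^2\le C\tau^{-3}=C\beta .$$

*Low frequencies.* Since $EH_p(Z)e^{\mathrm itZ}=(\mathrm it)^pe^{-t^2/2}$, applying $R$ to $w\mapsto e^{\mathrm itw}$ gives
$$R_t=\prod_je^{\mathrm it\xi_j}-\prod_jv_j(t),\qquad v_j(t)=e^{-\sigma_j^2t^2/2}(1+\mathrm it\xi_j).$$
The last term of (12) contributes $-\operatorname{Re}\int_{-\tau}^\tau e^{-\mathrm ity}R_t\,t^{-2}dt$ to $\pi Rg_y$. It is therefore enough to show that
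$$\int_{-\tau}^\tau\!\int_{-\tau}^\tau\frac{|E\,R_s\overline{R_t}|}{s^2t^2}\,ds\,dt\le C\beta.\tag{13}$$

Let $|s|,|t|\le\tau$, and note that $\sigma_j\tau\le1$. Put
$$z_j=|\xi_j|+\sigma_j,\qquad \omega_j(t)=\min(t^2z_j^2,|t|z_j),$$
so that $Ez_j^3\le8\beta_j$. For $0\le\theta\le1$, define $u_j^\theta$ and $\rho_j^\theta$ by
$$u_j^\theta(t)=\theta e^{\mathrm it\xi_j}+(1-\theta)v_j(t)=1+\mathrm it\xi_j+\rho_j^\theta(t).$$
Then
$$|\rho_j^\theta(t)|\le2\omega_j(t),\qquad \big|E\rho_j^\theta(t)+\tfrac12\sigma_j^2t^2\big|\le C|t|^3\beta_j.\tag{14}$$
For $\theta=1$ this is Taylor's formula. For $\theta=0$ it follows from $\rho_j^0(t)=(e^{-\sigma_j^2t^2/2}-1)(1+\mathrm it\xi_j)$ and $\sigma_j|t|\le\min(1,|t|z_j)$. Other values of $\theta$ follow by convexity.

Let $P_j(\theta,\eta)=E\,u_j^\theta(s)\overline{u_j^\eta(t)}$ and $\alpha_j=\sigma_j^2(s-t)^2/2\le2$. Multiplying out and using (14),
$$|P_j-(1-\alpha_j)|\le C\tau^3\beta_j .$$
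Also $|1-\alpha_j|\le1-\alpha_j+2\alpha_j^{3/2}$ and $\alpha_j^{3/2}\le C\tau^3\beta_j$. Hence $|P_j|\le\exp(-\alpha_j+C\tau^3\beta_j)$. As $\tau^3\beta=1$, any product of the $P_j$ with at most two factors omitted has modulus at most $Ce^{-(s-t)^2/2}$.

Let $r_j=\rho_j^1-\rho_j^0=\partial_\theta u_j^\theta$. By (14),
$$|r_j(s)|\le4\omega_j(s),\qquad |Er_j(s)|\le C|s|^3\beta_j,\qquad |u_j^\eta(t)-1|\le3|t|z_j .$$
Therefore
$$|\partial_\theta P_j|\le Cs^2\tau\beta_j,\qquad |\partial_\eta P_j|\le Ct^2\tau\beta_j,\qquad |\partial_\theta\partial_\eta P_j|\le16\,E\,\omega_j(s)\omega_j(t).$$
By independence,
$$E\,R_s\overline{R_t}=\int_0^1\!\!\int_0^1\partial_\theta\partial_\eta\prod_jP_j\;d\theta\,d\eta .$$
The product rule now gives
$$\frac{|E\,R_s\overline{R_t}|}{s^2t^2}\le Ce^{-(s-t)^2/2}\Big(\tau^2\beta^2+\sum_jE\,\frac{\omega_j(s)}{s^2}\,\frac{\omega_j(t)}{t^2}\Big).$$
Taking $s=t$ and using $\omega_j(t)^2\le|t|^3z_j^3$ shows that $\|R_t\|=O(|t|^{3/2})$. So the integral of $R_t\,t^{-2}$ above converges absolutely in $L^2$.

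Finally, $\int_{\mathbb R}\omega_j(t)^2t^{-4}dt=4z_j^3$. Using $2uv\le u^2+v^2$, we bound the left side of (13) by $C(\tau^3\beta^2+\sum_jEz_j^3)\le C\beta$. ∎

*Proof of Theorem 1.* Multiply the identity $(f_x\phi)'=(\chi_x-\Phi(x))\phi$ by $H_{p+1}$ and integrate. Since $H_{p+1}'=(p+1)H_p$ and $(H_p\phi)'=-H_{p+1}\phi$, we get
$$(p+1)\,E f_x(Z)H_p(Z)=H_p(x)\phi(x).$$
The operator $\mathcal A$ is self-adjoint and $\mathcal Ae_p=pe_p$. Hence $E(T+\mathcal AT)e_p=(p+1)\kappa_p$ for $p\ge1$, and this expectation is zero for $p=0$. It follows that
$$N(x)=\Phi(x)-E(T+\mathcal AT)\Lambda f_x .$$
By Lemma 3,
$$|N(x)-\widetilde N(x)|=|E(T+\mathcal AT)Rf_x|\le C\sqrt{\beta\Gamma_2}.$$
Combining this with (11) proves the first inequality. The others follow from $\gamma\le\Gamma_2$ and, for order at most $k$, from $\Gamma_2\le k^2\gamma$. ∎

## 5. Completion of the proof of Theorem 2

For $M=M(X)\in L^2$, put
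$$q(M)=\big(\|M\|^2+\|M\|\,\mathcal E(M)^{1/2}\big)^{1/2}.$$

**Lemma 4.** *Let $M_1,\dots,M_r$ be nonnegative square-integrable functions of $X$, and let $M=\sum_jM_j$. Then for all $y$,*
$$E\,M\,1_{\{|L-y|\le M\}}\le C\beta+C\Big(\sum_jq(M_j)\Big)^2 .$$

*Proof.* We first show that every nonnegative $M=M(X)\in L^2$ satisfies
$$E(M-|L-y|)_+\le C\big(\beta+q(M)^2\big).\tag{15}$$
If $\|M\|\le\beta\,\mathcal E(M)^{1/2}$, then $EM\le\beta+\|M\|^2/\beta\le\beta+q(M)^2$, and (15) holds. So assume $\beta\,\mathcal E(M)^{1/2}<\|M\|$.

Put
$$V=\sum_ib_i,\qquad J=\sum_iE\,|b_i'|\,\big|(M^i)^2-M^2\big| .$$
We have $|(M^i)^2-M^2|\le2M|\Delta_iM|+(\Delta_iM)^2$, and $b_i'$ is independent of $M$. By (4) and the Cauchy–Schwarz inequality,
$$J\le2\sqrt2\,\|M\|\,\mathcal E(M)^{1/2}+4\beta\,\mathcal E(M)\le7q(M)^2 .$$
Exchanging $X_i$ with $X_i'$ and using $Eb_i'=0$,
$$E\,V[V]_1M^2=\sum_iE\,b_i'\big([V^i]_1(M^i)^2-[V-b_i]_1M^2\big)\le J+\sum_iE\,b_i'^2M^2\le J+\|M\|^2 .$$
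Since $|v|\le1+v[v]_1$, it follows that $E|V|M^2\le2\|M\|^2+J$.

For $m\ge0$, define $g(w,m)=\int_y^w(m-|u-y|)_+\,du$. Its derivative in $w$ is 1-Lipschitz in $w$, and
$$|g(w,m)|\le\tfrac12m^2,\qquad |g(w,m)-g(w,m')|\le\tfrac12|m^2-m'^2| .$$
By the same exchange, followed by Taylor's formula and (4),
$$\begin{aligned}
E\,Vg(L,M)&=\sum_iE\,b_i'\big(g(L^i,M^i)-g(L,M)\big)\\
&\ge\sum_iE\,b_i'(\xi_i'-\xi_i)(M-|L-y|)_+-\tfrac12\sum_iE|b_i'|a_i^2-\tfrac12J\\
&\ge\tfrac34E(M-|L-y|)_+-2\beta-\tfrac12J .
\end{aligned}$$
The left side is at most $\frac12E|V|M^2\le\|M\|^2+\frac12J$. This proves (15).

Now discard any $M_j$ that vanish almost surely, and put $\pi_j=q(M_j)/\sum_lq(M_l)$. By convexity,
$$M1_{\{|L-y|\le M\}}\le(2M-|L-y|)_+\le\sum_j\pi_j\big(2M_j/\pi_j-|L-y|\big)_+ .$$
Apply (15) to each term, noting that $q(2M_j/\pi_j)=2\sum_lq(M_l)$. ∎

For $Y\in L^2$ define $G(Y)=\big(\sum_iE'(\Delta_iY)^2\big)^{1/2}$, which is a function of $X$. It is the norm of the vector $(\Delta_iY)_i$ in a Hilbert space of functions of $X'$, so it is subadditive in $Y$. Moreover,
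$$\|G(Y)\|^2=2\mathcal E(Y),\qquad \mathcal E(G(Y))\le2\|\mathcal AY\|^2.\tag{16}$$
To see the inequality, replace $X_l$ by a third independent copy. Then $G(Y)$ changes by at most the norm of the change in the vector. The change in $\Delta_iY$ has second moment $4\|D_lD_iY\|^2$ if $i\ne l$, and $2\|D_iY\|^2$ if $i=l$. Summing over $i$ and $l$ gives (16).

*Proof of the bound $C(\beta+B^2)$.* We have $\gamma\le\Gamma_1\le2B^2$ and $|ET(f_x(S)-f_x(L))|\le\gamma$. By (10), it remains to bound
$$E\,(\mathcal AT)\big(f_x(S)-f_x(L)\big)=\tfrac12\sum_iE\,d_i\big((a_i+d_i)f_x'(S_i^*)-a_if_x'(L_i^*)\big),$$
where $L_i^*=L-Ua_i$ and we used (3). By (6), its absolute value is at most
$$\Gamma_1+\sup_y\sum_iE\,|a_id_i|\,\big|\chi_y(S_i^*)-\chi_y(L_i^*)\big| .$$

The two indicators can differ only if $|L-y|\le|T|+|a_i|+|d_i|$. Considering which of $|d_i|$, $|a_i|$, $|T|$ is largest, we get
$$|a_id_i|\,\big|\chi_y(S_i^*)-\chi_y(L_i^*)\big|\le d_i^2+m_i^2\,1_{\{|L-\xi_i-y|\le4m_i\}}+|a_id_i|\,1_{\{|L-y|\le3|T|\}} .$$
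The first term contributes $2\Gamma_1$. The second contributes at most $C\beta$, by (8) with $T=0$.

For the third term, put $Q=\sum_iE'a_i^2=1+\sum_i\xi_i^2$. Then
$$\sum_iE'|a_id_i|\le Q^{1/2}G(T)\le2G(T)+(Q-4)_+^{1/2}\,G(T).$$
The variable $Q_0=\sum_i\xi_i^21_{\{|\xi_i|\le1\}}$ has mean at most 1 and variance at most $\beta$. Also
$$(Q-4)_+\le(Q_0-EQ_0)^2+\sum_i|\xi_i|^3 .$$
Thus $E(Q-4)_+\le2\beta$, and $E(Q-4)_+^{1/2}G(T)\le2\sqrt{\beta\Gamma_1}\le\beta+\Gamma_1$.

It remains to bound $E\,G(T)1_{\{|L-y|\le3|T|\}}$. Let $T^{[j]}=\sum_{2^j\le|A|<2^{j+1}}T_A$. By (16) and the inequality $\mathcal E(|Y|)\le\mathcal E(Y)$,
$$q\big(G(T^{[j]})\big)\le C2^{3j/4}\|T^{[j]}\|,\qquad q\big(|T^{[j]}|\big)\le C2^{j/4}\|T^{[j]}\| .$$
The sum $M=\sum_jG(T^{[j]})+\sum_j3|T^{[j]}|$ dominates both $G(T)$ and $3|T|$. Lemma 4 therefore gives
$$E\,G(T)1_{\{|L-y|\le3|T|\}}\le E\,M1_{\{|L-y|\le M\}}\le C(\beta+B^2).$$
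Together with (11), this proves Theorem 2. ∎

## 6. Proof of Theorem 3

Let $h_p=H_p/\sqrt{p!}$. For even $p$, we have $h_p'(0)=0$ and
$$h_p(0)^2=2^{-p}\binom p{p/2}\asymp(p+1)^{-1/2}.$$
For odd $p$, we have $h_p(0)=0$ and $h_p'(0)^2=p\,h_{p-1}(0)^2\asymp p^{1/2}$.

### An obstruction for every linear adjustment

Suppose that a linear adjustment has error at most $K_1\beta+\sum_pw_p\gamma_p$ on $\mathcal S_k$, with $w$ positive and nondecreasing. We claim that
$$\Big(\sum_{p=1}^k\frac{h_p(0)^2}{w_p}\Big)\Big(\sum_{p=1}^k\frac{h_p'(0)^2}{w_p}\Big)\le8\pi.\tag{17}$$

Take the $X_i$ standard normal and $\xi_i=X_i/\sqrt n$. Let $T=\varepsilon g(L)$ with $g=\sum_{p=1}^kg_ph_p$.

The variable $h_p(L)$ is a linear combination of the products $\prod_iH_{\nu_i}(X_i)$ with $\sum_i\nu_i=p$. Distinct products are orthogonal, and each is a single Hoeffding component of order between 1 and $p$. Hence the model lies in $\mathcal S_k$ for $n\ge k$, and
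$$\sum_pw_p\gamma_p\le\varepsilon^2\sum_pw_pg_p^2 .$$

The distribution function $F_\varepsilon$ of $S$ does not depend on $n$. For small $\varepsilon\neq0$, the function $z+\varepsilon g(z)$ is increasing on $|z|\le|\varepsilon|^{-1/(2k)}$. Its unique zero there is
$$z_\varepsilon=-\varepsilon g(0)+\varepsilon^2g(0)g'(0)+O(|\varepsilon|^3).$$
The complement of that interval has Gaussian measure $O(|\varepsilon|^3)$. Here the implied constants depend only on $g$ and $k$. Consequently,
$$F_\varepsilon(0)+F_{-\varepsilon}(0)-2\Phi(0)=2\phi(0)g(0)g'(0)\varepsilon^2+O(|\varepsilon|^3).$$
The adjustments for $T$ and $-T$ cancel. So the left side is at most $2K_1\beta+2\varepsilon^2\sum_pw_pg_p^2$ in absolute value. Let $n\to\infty$, so that $\beta\to0$, and then let $\varepsilon\to0$. This gives
$$\phi(0)\,|g(0)g'(0)|\le\sum_pw_pg_p^2 .$$
The value $g(0)$ involves only the even coefficients, and $g'(0)$ only the odd ones. Maximizing each subject to $\sum w_pg_p^2=1$ over the corresponding parity gives (17).

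**Part (b).** Taking $w_p=K_2$ in (17) gives $k^{1/2}\cdot k^{3/2}\le CK_2^2$.

**Part (d).** Suppose a linear adjustment is $w$-accurate with constant $K$. Apply (17) to the weights $Kw_p$ and let $k\to\infty$. The first factor is at least its positive term $p=2$, so $\sum_{p\text{ odd}}\sqrt p/w_p<\infty$. By monotonicity of $w$, the full series converges.

Conversely, the Cauchy–Schwarz inequality and monotonicity give
$$B^2\le\Big(\sum_j\frac{2^{3j/2}}{w_{2^j}}\Big)\sum_pw_p\gamma_p\le C\Big(\sum_p\frac{\sqrt p}{w_p}\Big)\sum_pw_p\gamma_p .$$
So Theorem 2 shows that $\widetilde N$ is $w$-accurate whenever the series converges.

### A further obstruction for $N$

**Part (a).** Assume $\|F-N\|_\infty\le K_1\beta+K_2\gamma$ on $\mathcal S_k$. Part (b) gives $K_2\ge ck$. For $T=0$ and symmetric signs $\xi_i=\pm n^{-1/2}$, we have $\beta=n^{-1/2}$, and $F$ has a jump of size at least $cn^{-1/2}$. Hence $K_1\ge c$.

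To bound $K_1K_2$, put $r=k^{-1/2}$ and $n=k^3$. Let $X_j=(Z_j,Y_j,I_j)$ have independent components, where $Z_j,Y_j$ are standard normal and $I_j$ is Bernoulli with mean $1/n$. With $Z=n^{-1/2}\sum_jZ_j$ and $\varepsilon>0$, set
$$\xi_j=\sqrt{\frac{1-r^2}{n}}\,Z_j+rI_jY_j,\qquad W=\sum_jI_jH_2(Y_j),\qquad T=\varepsilon\,g(Z)\,W,$$
where
$$g=\lceil k/2\rceil^{-1/2}\sum_{\substack{0\le p\le k-1\\ p\text{ even}}}(-1)^{p/2+1}h_p .$$
The statistic $T$ is centered and symmetric, and it is a sum of functions of at most $k$ observations. So the models with remainders $T$ and $-T$ both lie in $\mathcal S_k$. They satisfy
$$\gamma=2\varepsilon^2,\qquad \beta\le C(n^{-1/2}+r^3)\le Ck^{-3/2}.$$
Each $e_p$ is affine in each $Y_j$, and $H_2(Y_j)$ is orthogonal to affine functions of $Y_j$. Hence all $\kappa_p$ vanish, and $N=\Phi$ in both models.

Let $\psi(w)=\Phi(w/r)$. This function has total variation 1, so
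$$|E\psi(L\pm T)-E\psi(Z)|\le K_1\beta+K_2\gamma .$$
Since $|\psi''|\le k$, Taylor's formula applied to $\psi(L+T)-\psi(L-T)$ gives
$$|E\,T\psi'(L)|\le K_1\beta+(K_2+k)\gamma.\tag{18}$$

We evaluate the left side using $\psi'(w)=\frac1{2\pi}\int e^{\mathrm itw-r^2t^2/2}dt$. By independence,
$$E\,h_p(Z)We^{\mathrm itL}=-\frac{(\mathrm it)^p(1-r^2)^{p/2}}{\sqrt{p!}}\;r^2t^2e^{-t^2/2}\Big(1-\frac{1-e^{-r^2t^2/2}}n\Big)^{n-1}.$$
The last factor is at least $1/e$. So for even $p\le k-1$,
$$\begin{aligned}
(-1)^{p/2+1}E\,h_p(Z)W\psi'(L)&\ge\frac{r^2(1-r^2)^{p/2}}{2\pi e\sqrt{p!}}\int t^{p+2}e^{-(1+r^2)t^2/2}\,dt\\
&=\frac{r^2(1-r^2)^{p/2}\,(p+1)\,|h_p(0)|}{e\sqrt{2\pi}\,(1+r^2)^{(p+3)/2}}\ \ge\ \frac{c\,(p+1)^{3/4}}k .
\end{aligned}$$
Summing over $p$ yields $E\,T\psi'(L)\ge c\varepsilon k^{1/4}$. Now (18) becomes
$$c\,\varepsilon k^{1/4}\le CK_1k^{-3/2}+2(K_2+k)\varepsilon^2\qquad\text{for all }\varepsilon>0 .$$
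Choosing $\varepsilon=ck^{1/4}/(4(K_2+k))$ gives $K_1(K_2+k)\ge c'k^2$ for an absolute $c'>0$. Since $K_2\ge ck$, we conclude that $K_1K_2\ge ck^2$.

For the converse, note that
$$K_1\beta+K_2\gamma\ge\tfrac12K_1\beta+\sqrt{K_1K_2}\sqrt{\beta\gamma}+\tfrac12K_2\gamma,$$
and apply (2).

**Part (c).** Sufficiency is Theorem 1. If $N$ is $w$-accurate with constant $K$, then part (a) applies with $K_1=K$ and $K_2=Kw_k$. It gives $K^2w_k\ge ck^2$ for every $k\ge2$. ∎
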